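\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb, a4wide}

\def \RR {\mathbb R}
\def \EE {\mathbb E}
\def \PP {\mathbb P}
\def \eps {\varepsilon}
\def \vphi {\varphi}
\def \cE {\mathcal E}
\def \hb {\bar h}
\DeclareMathOperator{\tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{The best constant in the slicing inequality for measures with prescribed tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The best constant in the slicing inequality for general measures on convex bodies in $\RR^n$
has order $\sqrt n$. We determine how it depends on the tails of the measure.
Suppose that $\ell^2 e^{h(|\ell|)}$ has bounded expectation for all linear functionals $\ell$ of variance one,
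where $h \geq 0$ is concave. Then the best constant has order $\sqrt{n/(1+h(\sqrt n))}$, the case $h = 0$ being
the unrestricted problem. If $h$ is unbounded and regularly varying of index at most $1/2$, then the best constant equals
$$ (1+o(1)) \sqrt{\frac{n}{2e \, h(\sqrt n)}}, $$
and this formula fails for larger indices. For $b$-subgaussian measures the order is
$\min \{ \sqrt n, b \sqrt{\log b} \}$.
\end{abstract}

\section{Introduction}

Let $f$ be an even, continuous probability density on a centrally-symmetric convex body $K \subseteq \RR^n$, $n \geq 2$.
How small can the integrals of $f$ over all central hyperplanes be, and which feature of $f$ makes them small?
Set
$$ S(K,f) = \Big( |K|^{1/n} \cdot \max_{\xi \in S^{n-1}} \int_{K \cap \xi^\perp} f \Big)^{-1},
\qquad S_n = \sup_{K,f} S(K,f). $$
Thus $S_n$ is the best constant in the slicing inequality for general measures.

\smallbreak
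When $f$ is constant, the boundedness of $S(K,f)$ is Bourgain's slicing problem, solved by Klartag and Lehec \cite{KLe}.
For general $f$, Koldobsky \cite{Kol} proved that $S_n \leq C \sqrt n$, and Klartag and Koldobsky \cite{KK} showed that
\begin{equation} c \sqrt{n / \log \log n} \leq S_n \leq C \sqrt n. \label{eq_KK} \end{equation}
Klartag and Livshyts \cite{KLi} removed the double logarithm. Lower bounds in higher codimension were
obtained by Haddad \cite{Had} and Tao \cite{Tao}. It was also shown in \cite{KK} that the tails of linear functionals play a role.
Under a $\psi_\alpha$-condition, $0 < \alpha \leq 2$, the best constant for affine hyperplanes lies between
$c \, n^{(2-\alpha)/4}$ and $C n^{(2-\alpha)/4} \log n$.

\smallbreak
In this note we refine both sides of (\ref{eq_KK}) to an estimate that is sharp for every prescribed tail, from no
restriction at all up to exponential decay. In a large part of this range we also find the asymptotically exact constant.
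Throughout, $h: [0,\infty) \rightarrow [0,\infty)$ is non-decreasing. We say that $f$, or a random vector with density $f$,
has {\it $h$-tails with parameter $\beta$} if
\begin{equation}
\int_K \ell^2 e^{h(|\ell|)} f \leq \beta \qquad \text{for every linear functional $\ell$ with} \ \int_K \ell^2 f = 1.
\label{eq_tails}
\end{equation}
Let $S_n(h,\beta)$ be the supremum of $S(K,f)$ over all pairs $(K,f)$ satisfying (\ref{eq_tails}).
The condition is void for $h = 0$ and $\beta \geq 1$, so that $S_n(0,\beta) = S_n$.

\begin{theorem} \label{thm_order}
There exist universal constants $c, C_0 > 0$ such that for any concave $h$ with $h(1) \leq 1$, any $\beta \geq C_0$ and any $n \geq 2$,
$$ c \sqrt{\frac{n}{1 + h(\sqrt n)}} \leq S_n(h,\beta) \leq C_\beta \sqrt{\frac{n}{1 + h(\sqrt n)}}, $$
where $C_\beta$ depends only on $\beta$. The upper bound holds for all concave $h$ and all $\beta \geq 1$.
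\end{theorem}

Since $h$ may depend on $n$, the theorem says something about arbitrary densities.
Suppose that $S(K,f) \geq \delta \sqrt n$, and take $h(t) = p \min \{ t / \sqrt n, 1 \}$ with $p = p(\delta)$ large.
Then (\ref{eq_tails}) must fail for $\beta = 3$. Hence some $\ell$ of variance one satisfies
$$ \int_{\{ |\ell| \geq \sqrt n / p \}} \ell^2 f \geq (3-e) e^{-p}. $$
In other words, the upper bound in (\ref{eq_KK}) can be attained only if a fixed proportion of the variance of
some linear functional comes from values of size at least $c_\delta \sqrt n$.

\smallbreak
If $h$ tends to infinity, however slowly, then much more can be said. Write $Z$ for a standard Gaussian random variable and set
$\beta_h = \EE Z^2 e^{h(|Z|)}$.

\begin{theorem} \label{thm_exact}
Let $h$ be concave and unbounded. Assume that for some $0 \leq \alpha \leq 1/2$ we have
$\lim_{t \rightarrow \infty} h(rt)/h(t) = r^\alpha$ for all $r > 0$. Then for any $\beta > \beta_h$,
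\begin{equation} S_n(h,\beta) = (1+o(1)) \sqrt{\frac{n}{2e \, h(\sqrt n)}} \qquad \qquad (n \rightarrow \infty). \label{eq_exact} \end{equation}
\end{theorem}

For example, a bound on $\int \ell^2 \log(e + |\ell|) f$ leads to $\sqrt{n / (2e \log \log n)}$. Thus the left-hand side of (\ref{eq_KK})
is the true order of magnitude under this condition. Moment conditions give the following:

\begin{corollary} \label{cor_moments}
Let $q > 2$ and $\beta > \EE |Z|^q$. The supremum of $S(K,f)$ over all pairs such that
$\int |\ell|^q f \leq \beta (\int \ell^2 f)^{q/2}$ for every linear functional $\ell$ equals
$$ (1+o(1)) \sqrt{\frac{n}{e (q-2) \log n}}. $$
\end{corollary}

The restriction $\alpha \leq 1/2$ in Theorem \ref{thm_exact} is necessary:

\begin{theorem} \label{thm_half}
Let $h(t) = a t^\alpha$ with $a > 0$ and $1/2 < \alpha \leq 1$, and let $\beta > \beta_h$.
Then the ratio of $S_n(h,\beta)$ to $\sqrt{n / (2e \, h(\sqrt n))}$ has lower limit strictly greater than one.
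\end{theorem}

Concavity cannot be dropped from Theorem \ref{thm_order} either. Call $f$ {\it $b$-subgaussian} if
$\int e^{\ell} f \leq \exp(\frac{b^2}{2} \int \ell^2 f)$ for all linear functionals $\ell$.
For uniform measures on convex bodies with this property, Bourgain \cite{Bou} proved the slicing inequality with the constant $C b \log b$.
This was improved to $C b \sqrt{\log b}$ by Dafnis and Paouris \cite{DP} and to $C b$ by Klartag and Milman \cite{KM}.
For general measures the logarithm is present.

\begin{theorem} \label{thm_sub}
For any $b \geq C_0$ and $n \geq 2$, the supremum of $S(K,f)$ over all pairs with $b$-subgaussian $f$
lies between two universal multiples of $\min \{ \sqrt n, \, b \sqrt{\log b} \}$.
\end{theorem}

\begin{corollary} \label{cor_psi}
Let $0 < \alpha \leq 2$ and $\beta, a > 0$. Assume that the measure $\mu$ with density $f$ satisfies
$\mu(|\ell| \geq t \int |\ell| d \mu) \leq \beta \exp(-a t^\alpha)$ for all $t > 0$ and all linear $\ell \neq 0$. Then
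$$ S(K,f) \leq C(\alpha, \beta, a) \cdot n^{(2-\alpha)/4} \cdot
\begin{cases} 1 & \alpha \leq 1 \ \text{or} \ \alpha = 2, \\ \sqrt{\log n} & 1 < \alpha < 2. \end{cases} $$
\end{corollary}

The first case matches the example of \cite[Theorem 1.5]{KK}. We do not know whether the factor $\sqrt{\log n}$ is needed
in the second case. Nor do we determine the exact constant for $h = 0$, where Theorem \ref{thm_order} only
gives a short new proof of the result of \cite{KLi}.

\smallbreak
The upper bounds in Theorems \ref{thm_order} and \ref{thm_exact} are proved in Section \ref{sec_volume}. There we approximate a Gaussian vector by an
explicit signed average of points of $K$, and control the error by a second moment computation. The extremal densities of Section \ref{sec_examples}
live on Gluskin polytopes and are convolutions at several scales, as in \cite{KK, KLi}. The choice of scales is different, and it
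allows us to estimate all sections by Fourier inversion. Sections \ref{sec_half} and \ref{sec_sub} contain the proofs of
Theorems \ref{thm_half} and \ref{thm_sub}.

\medskip
The letters $c, C, C_1$ etc. stand for positive universal constants unless a dependence is indicated.
We write $B^n$ for the Euclidean unit ball, $P_F$ for the orthogonal projection onto a subspace $F$, and $\| \cdot \|_K$ for the norm whose unit ball is $K$.
The standard Gaussian measure is $\gamma_n$, and $G$ is a standard Gaussian vector in the space under consideration, independent of everything else.
Set $w(A) = \EE \sup_{x \in A} \langle x, G \rangle$. A symmetric random vector is isotropic if its covariance matrix is the identity.
We shall use twice the fact that for Borel sets $A_n \subseteq \RR^n$,
\begin{equation} \gamma_n(A_n) \geq e^{-o(n)} \qquad \Longrightarrow \qquad |A_n|^{1/n} \geq \sqrt{2 \pi e} - o(1). \label{eq_gauss} \end{equation}
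Indeed, the ball of radius $(1-\delta) \sqrt n$ has exponentially small Gaussian measure, and outside of it the Gaussian density is
at most $(2 \pi)^{-n/2} e^{-(1-\delta)^2 n/2}$.

\section{The volume of the support} \label{sec_volume}

The first lemma replaces sections by second moments.

\begin{lemma} \label{lem_cov}
Let $\Sigma$ be the covariance matrix of $f$. Then
$$ S(K,f) \leq \frac{1}{c_n |\Sigma^{-1/2} K|^{1/n}}, \qquad \text{where} \quad
c_n = \frac{|S^{n-2}|}{\sqrt n \, |S^{n-1}|} \longrightarrow \frac{1}{\sqrt{2 \pi}}. $$
\end{lemma}

\begin{proof} Let $M$ be the largest integral of $f$ over a central hyperplane, and let $g$ be the density of the image
of $f$ under $\Sigma^{-1/2}$. A change of variables shows that $\int_{\theta^\perp} g \leq M / |\Sigma^{-1/2} \theta|$ for all $\theta \in S^{n-1}$.
We average over the sphere. By polar coordinates and Jensen's inequality, the left-hand side has average
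$c_n \sqrt n \int |x|^{-1} g(x) dx \geq c_n$. The average of $|\Sigma^{-1/2} \theta|^{-n}$ is $(\det \Sigma)^{1/2}$, so by H\"older's inequality
the right-hand side has average at most $M (\det \Sigma)^{1/(2n)}$.
\end{proof}

Condition (\ref{eq_tails}) is invariant under invertible linear maps. Hence it suffices to bound $|K|$ from below when $K$
supports a symmetric, isotropic random vector $X$ with a density and with $h$-tails. We fix such $X$ for the rest of this section, with $h$ concave, and set
$\hb = 1 + h$. Note that
\begin{equation} \hb(\eta t) \geq \eta \, \hb(t) \qquad \qquad (0 \leq \eta \leq 1, \ t \geq 0). \label{eq_concave} \end{equation}
Let $X'$ be an independent copy of $X$, and put
$$ R = \max \{ |X|, |X'| \}, \qquad \eta = \frac{|\langle X, X' \rangle|}{|X| \, |X'|}. $$
When $|X| \geq |X'|$ we have $R \eta = |\langle X, X'/|X'| \rangle|$. Conditioning on $X'$ and using the symmetry between $X$ and $X'$, we obtain
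\begin{equation} \EE \langle X, X' \rangle^2 = n \qquad \text{and} \qquad \EE \langle X, X' \rangle^2 e^{h(R \eta)} \leq 2 \beta n. \label{eq_overlap} \end{equation}

\begin{lemma} \label{lem_map}
For any $\tau > 0$ and $0 \leq \kappa < 1$ there exists a map $z: \RR^n \rightarrow \RR^n$ with
$$ \EE \langle z(G), G \rangle = n, \qquad \EE \| z(G) \|_K \leq \EE \frac{|X|}{\sqrt{\tau \hb(|X|)}}, \qquad
\EE |z(G)|^2 \leq \EE \langle X, X' \rangle^2 Q, $$
where
$$ Q = (1 - \kappa^2 \eta^2)^{-3/2} \exp \left( \frac{\tau \eta \, \hb(R)}{1 + \kappa \eta} \right). $$
\end{lemma}

\begin{proof} Let $L_a$ be the density of the normal law $N(a, 1-\kappa)$ with respect to $\gamma_1$. For $a > 0$ set
$\vphi_a = (L_a - L_{-a}) / (2a)$. Then $\EE Z \vphi_a(Z) = 1$ and $\EE |\vphi_a(Z)| \leq 1/a$. With $a(x) = \sqrt{\tau \hb(|x|)}$, define
$$ z(y) = \EE \left[ \, |X| \, \vphi_{a(X)} \Big( \frac{\langle X, y \rangle}{|X|} \Big) X \, \right] \qquad \qquad (y \in \RR^n). $$
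The first two claims follow from Fubini's theorem, since $\EE |X|^2 = n$ and $\| X \|_K \leq 1$.

\smallbreak Let $(Z,Z')$ be a Gaussian pair of standard variables with correlation $r$. A Gaussian integration (Mehler's formula) gives
$$ \EE L_a(Z) L_{a'}(Z') = \frac{1}{\sqrt{1 - \kappa^2 r^2}} \exp \left( \frac{2 r a a' - \kappa r^2 (a^2 + a'^2)}{2 (1 - \kappa^2 r^2)} \right). $$
Consequently,
$$ \EE \vphi_a(Z) \vphi_{a'}(Z') = \frac{1}{a a' \sqrt{1 - \kappa^2 r^2}} \exp \left( - \frac{\kappa r^2 (a^2 + a'^2)}{2 (1 - \kappa^2 r^2)} \right)
\sinh \left( \frac{r a a'}{1 - \kappa^2 r^2} \right). $$
Since $\sinh u \leq u e^u$ for $u \geq 0$ and $a^2 + a'^2 \geq 2 a a'$, the absolute value of this expression is at most
$$ |r| (1 - \kappa^2 r^2)^{-3/2} \exp \left( \frac{a a' |r|}{1 + \kappa |r|} \right). $$
We now expand $\EE |z(G)|^2$ as an expectation over $(X,X')$. Here $|r| = \eta$ and $a(X) a(X') \leq \tau \hb(R)$, and the third claim follows.
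\end{proof}

A Gaussian approximation does not see the few directions in which $K$ could be very thin. We handle them by considering all projections.
Write $N(A,B)$ for the minimal number of translates of $B$ that cover $A$. Pisier's theorem on regular $M$-ellipsoids
\cite[Chapter 7]{Pis} provides a centered ellipsoid $\cE$ such that
\begin{equation} \max \{ N(K, t \cE), N(\cE, t K) \} \leq e^{C_1 n / t} \qquad \qquad (t \geq 1), \label{eq_pisier} \end{equation}
where $C_1 \geq 1$ is universal. The next lemma holds for any centrally-symmetric convex body $K$.

\begin{lemma} \label{lem_proj}
Let $\lambda > 0$ and $D \geq 1$. Assume that for every subspace $F \subseteq \RR^n$ of dimension $m \geq 1$ there is a measurable map $z: F \rightarrow F$ with
$$ \EE \langle z(G), G \rangle \geq m, \qquad \EE |z(G)|^2 \leq D m, \qquad \EE \| z(G) \|_{P_F K} \leq D / \lambda. $$
Then:
\begin{enumerate}
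\item[(i)] $|K|^{1/n} \geq c_D \lambda$, where $c_D > 0$ depends only on $D$.
\item[(ii)] For any $\delta > 0$ there is $\eps = \eps(\delta, D) > 0$ with $|K + \eps \lambda \sqrt n B^n|^{1/n} \leq (1 + \delta) |K|^{1/n}$.
\end{enumerate}
\end{lemma}

\begin{proof} Let $r_1 \leq \ldots \leq r_n$ be the semi-axes of $\cE$, and let $F_m$ be spanned by the $m$ shortest axes.
Fix $m$, and set $F = F_m$, $A = P_F K \cap \lambda \sqrt m B^n$ and $M = 96 D^3$.
By Markov's inequality, the event $\Omega = \{ \lambda z(G) / M \notin A \}$ has probability at most $2D/M$. By H\"older's inequality,
$$ \EE |z(G)| \, |G| \, 1_\Omega \leq \sqrt{D m} \cdot (3 m^2)^{1/4} \cdot (2D/M)^{1/4} = m/2. $$
Therefore $w(A) \geq \lambda m / (2M)$. On the other hand, by (\ref{eq_pisier}) we may cover $A$ by at most $e^{C_1 n/t}$ balls of radius $2 t r_m$ with centers in $A$.
Hence
$$ w(A) \leq \lambda \sqrt m \sqrt{2 C_1 n / t} + 2 t r_m \sqrt m. $$
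For $t = 32 C_1 M^2 n / m$ the first term equals $\lambda m / (4M)$, and we conclude that
$$ r_m \geq \rho \, (m/n)^{3/2}, \qquad \text{where} \quad \rho = \frac{\lambda \sqrt n}{256 C_1 M^3}. $$
Since $|K| \geq e^{-C_1 n} |\cE| \geq e^{-C_1 n} |B^n| \rho^n (n! / n^n)^{3/2}$, we obtain (i).

\smallbreak For (ii), let $\cE_0 \subseteq \cE$ be the coaxial ellipsoid with semi-axes $\rho (m/n)^{3/2}$.
Given $0 < u < 1$, set $k = \lfloor u n \rfloor$ and $B = \frac12 \rho u^{3/2} B^n$.
Then $B \cap F_k^\perp \subseteq \frac12 \cE_0$ and $\frac12 \cE_0 \cap F_k \subseteq B$. The volumetric bound in $F_k$ gives
$$ N(B, \cE_0) \leq N \big( B \cap F_k, \tfrac12 \cE_0 \cap F_k \big) \leq 3^k \left( \frac{(un)^k}{k!} \right)^{3/2} \leq e^{3un}. $$
By (\ref{eq_pisier}) with $t = 1/u$ we have $N(u^2 B, u K) \leq e^{(3 + C_1) u n}$. Thus
$|K + u^2 B| \leq e^{(3 + C_1) u n} (1+u)^n |K|$, and it remains to choose $u$ small.
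\end{proof}

For the rest of this section we set $\lambda = \sqrt{\hb(\sqrt n) / n}$.

\begin{proof}[{\bf Proof of the upper bound in Theorem \ref{thm_order}}]
Let $F$ be a subspace of dimension $m$. The vector $Y = P_F X$ is isotropic in $F$, it has $h$-tails with parameter $\beta$, and it belongs to $P_F K$.
Apply Lemma \ref{lem_map} to $Y$ with $\tau = 1$ and $\kappa = 0$. By (\ref{eq_concave}) we have $Q \leq e^{\hb(R \eta)}$, so
(\ref{eq_overlap}) yields $\EE |z(G)|^2 \leq 2 e \beta m$. Again by (\ref{eq_concave}), the function $t / \sqrt{\hb(t)}$ is increasing. Hence
$$ \EE \| z(G) \|_{P_F K} \leq \frac{\EE \max \{ |Y|, \sqrt n \}}{\sqrt{\hb(\sqrt n)}} \leq \frac{2}{\lambda}. $$
Thus Lemma \ref{lem_proj} applies with $D = 2 e \beta$, and part (i) together with Lemma \ref{lem_cov} completes the proof.
\end{proof}

\begin{proof}[{\bf Proof of the upper bound in Theorem \ref{thm_exact}}]
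Here $\beta$ is arbitrary, and all estimates are uniform in $X$ and $K$. Fix $1 < \tau < 2$ and $\tau - 1 < \kappa < 1$, and let $z$ be the map from Lemma \ref{lem_map}.
By monotonicity, $\hb(rt) / \hb(t) \rightarrow r^\alpha$ locally uniformly in $r > 0$. As $\alpha \leq 1/2$, it follows that
$$ \hb(\eta t) \geq (1 - o(1)) \min \{ \sqrt \eta, 2 \eta \} \, \hb(t) \qquad \qquad (t \rightarrow \infty) $$
uniformly in $\eta \in [0,1]$. For $\eta < 1/4$ we used here that $\hb(\eta t) \geq 4 \eta \hb(t/4)$. On the other hand,
$$ \frac{\tau \eta}{1 + \kappa \eta} \leq \frac{\tau}{1 + \kappa} \cdot \frac{2 \eta}{1 + \eta} \leq \frac{\tau}{1 + \kappa} \min \{ \sqrt \eta, 2 \eta \}, $$
and $\tau < 1 + \kappa$. Hence there are $\delta_0, A > 0$, depending only on $h, \tau, \kappa$, such that
\begin{equation} Q \leq A e^{(1 - \delta_0) h(R \eta)}. \label{eq_Q} \end{equation}

Fix $L > 0$ and split $\EE \langle X, X' \rangle^2 Q$ into three parts. By (\ref{eq_overlap}) and (\ref{eq_Q}), the event $\{ R \eta \geq L \}$ contributes at most
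$2 A \beta e^{-\delta_0 h(L)} n$. The event $\{ R \eta < L, R < n^{1/4} \}$ contributes at most $A e^{h(L)} \sqrt n$, as we see by conditioning on $X'$.
On the remaining event both $\eta \leq L / R$ and $\eta \hb(R) \leq L \hb(R) / R$ tend to zero uniformly, because $\hb(t) = o(t)$. Thus $Q \leq 1 + o(1)$ there.
Since $h$ is unbounded and $L$ is arbitrary, $\EE |z(G)|^2 \leq n + o(n)$. Therefore
\begin{equation} \EE |z(G) - G|^2 = \EE |z(G)|^2 - n = o(n). \label{eq_close} \end{equation}

Next, the functions $r \mapsto r \sqrt{\hb(\sqrt n) / \hb(r \sqrt n)}$ are bounded by $\max \{ r, \sqrt r \}$ and converge to $r^{1 - \alpha/2}$ locally uniformly in $r > 0$.
So they are at most $r^{1 - \alpha/2} + o(1) (1 + r^2)$. We substitute $r = |X| / \sqrt n$, for which $\EE r^2 = 1$, and use Jensen's inequality to obtain
\begin{equation} \EE \| z(G) \|_K \leq \frac{1 + o(1)}{\sqrt \tau \lambda}. \label{eq_mass} \end{equation}

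Fix $0 < \delta < 1$, and take $\eps$ from Lemma \ref{lem_proj}(ii), whose hypothesis was verified in the previous proof.
By (\ref{eq_close}), (\ref{eq_mass}) and Markov's inequality, for large $n$ we have with probability at least $\delta / 4$ that
$$ G \in \frac{1 + \delta}{\sqrt \tau \lambda} \left( K + \eps \lambda \sqrt n B^n \right). $$
Now (\ref{eq_gauss}) gives $(1 + \delta)^2 |K|^{1/n} \geq (1 - o(1)) \sqrt{2 \pi e \tau} \, \lambda$. Letting $\delta \rightarrow 0$ and $\tau \rightarrow 2$,
$$ |K|^{1/n} \geq (1 - o(1)) \sqrt{4 \pi e \, h(\sqrt n) / n}. $$
The desired bound follows from Lemma \ref{lem_cov}.
\end{proof}

\section{Extremal densities} \label{sec_examples}

We begin by turning a discrete random vector into a continuous density. The device is classical in the theory of infinite convolutions, see \cite{JW}.
Write $\hat U(\xi) = \EE e^{i \langle U, \xi \rangle}$.

\begin{lemma} \label{lem_smooth}
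Let $U$ be a symmetric random vector in a centrally-symmetric convex body $T$, such that $|\hat U(\xi)| \leq e^{-c_0}$ whenever $1/4 \leq |\xi| \leq 1$, where $c_0 > 0$.
Let $U_0, U_1, \ldots$ be independent copies of $U$, let $0 < \eps \leq 1$, and set
$$ X = U_0 + \eps \sum_{j=1}^\infty j^{-2} U_j. $$
Then $X$ has an even, continuous density $f$ supported in $(1 + 2 \eps) T$, and for any $\theta \in S^{n-1}$ and $s \in \RR$,
\begin{equation} \int_{s \theta + \theta^\perp} f \leq \frac{1}{2 \pi} \int_{-\infty}^\infty |\hat U(t \theta)| \, e^{-c_0 \lfloor \sqrt{\eps |t|} \rfloor} dt. \label{eq_section} \end{equation}
Moreover, if $\Phi: [0,\infty) \rightarrow [0,\infty)$ vanishes at zero and $\Phi(t)/t$ is non-decreasing, then
\begin{equation} \EE \Phi(|\langle X, \theta \rangle|) \leq \eps^{-1} \EE \Phi \big( (1 + 5 \eps) |\langle U, \theta \rangle| \big). \label{eq_jensen} \end{equation}
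\end{lemma}

\begin{proof} The support is as stated since $\sum j^{-2} < 2$. There are at least $\lfloor \sqrt{\eps |\xi|} \rfloor$ integers $j \geq 1$ with $1/4 \leq \eps |\xi| / j^2 \leq 1$. Hence
$|\hat X(\xi)| \leq |\hat U(\xi)| \exp(-c_0 \lfloor \sqrt{\eps |\xi|} \rfloor)$. Fourier inversion in $\RR^n$ shows that $f$ exists and is continuous,
and Fourier inversion on the line gives (\ref{eq_section}). The function $\Psi(t) = \int_0^t \Phi(s) ds / s$ is convex and non-decreasing, and
$\eps \Phi(t) \leq \Psi((1 + \eps) t) \leq \Phi((1 + \eps) t)$. Thus (\ref{eq_jensen}) follows from Jensen's inequality for $\Psi$, as $(1 + \eps)(1 + 2 \eps) \leq 1 + 5 \eps$.
\end{proof}

The assumption on $\hat U$ holds with a universal $c_0$ whenever
\begin{equation} \PP \left( 1/2 \leq |\langle U, \theta \rangle| \leq 1 \right) \geq 1/4 \qquad \qquad (\theta \in S^{n-1}), \label{eq_spread} \end{equation}
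for then $|\hat U(\xi)| \leq 1 - (1 - \cos \frac18) / 4$ in the required range. Note that $\PP(1/2 \leq |Z| \leq 1) > 0.29$.

\smallbreak
We use two standard facts, see \cite[Sections 7.3 and 8.3]{Ver}. First, the operator norm of an $n \times j$ standard Gaussian matrix exceeds $\sqrt n + \sqrt j + u$ with probability at most $2 e^{-c u^2}$.
Second, if $v_1, \ldots, v_N$ are independent standard Gaussian vectors in $\RR^n$, then
\begin{equation} \EE \sup_H \left| \frac{\# \{ i \, ; \, v_i \in H \}}{N} - \gamma_n(H) \right| \leq C \sqrt{\frac nN}, \label{eq_vc} \end{equation}
where $H$ runs over all half-spaces. By Markov's inequality and a union bound over subsets, for any $N \geq n$ we may fix $v_1, \ldots, v_N$
for which the supremum in (\ref{eq_vc}) is at most $C \sqrt{n/N}$ and
\begin{equation} \Big( \sum_{i \in I} \langle v_i, \theta \rangle^2 \Big)^{1/2} \leq \sqrt n + C \sqrt{j \log (eN/j)} \qquad (\theta \in S^{n-1}, \ \# I = j \geq 1). \label{eq_top} \end{equation}
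Let $V$ be distributed uniformly over the points $\pm v_i$, let $T$ be their convex hull, and set $R = \max |v_i|$. By (\ref{eq_top}),
$R \leq \sqrt n + C \sqrt{\log (eN)}$. We also fix a universal constant $A \geq 1$ such that $V$ satisfies (\ref{eq_spread}) whenever $N \geq A n$.

\begin{lemma} \label{lem_sample}
\begin{enumerate}
\item[(i)] Let $g \geq 0$ be non-decreasing with $g(t) \leq L(1+t)$. If $N \geq n e^{g(R)}$, then
$\EE \langle V, \theta \rangle^2 e^{g(|\langle V, \theta \rangle|)} \leq C_L$ for all $\theta \in S^{n-1}$, where $C_L$ depends only on $L$.
\item[(ii)] $|T|^{1/n} \leq C (R/n) \sqrt{\log (eN/n)}$. If $n \rightarrow \infty$ and $N/n \rightarrow \infty$, then $C$ may be replaced by $\sqrt{4 \pi e} + o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof} (i) Let $t_1 \geq \ldots \geq t_N$ be the numbers $|\langle v_i, \theta \rangle|$ in decreasing order, and let $j_0$ be the number of indices $j \leq N$ with $j \log(eN/j) \leq n$.
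By (\ref{eq_top}) we have $\sum_{j \leq j_0} t_j^2 \leq C n$, while $t_j^2 \leq C \log (eN/j)$ for $j > j_0$. Hence
$$ \frac1N \sum_{j=1}^N t_j^2 e^{g(t_j)} \leq \frac{C n e^{g(R)}}{N} + \frac{C'_L}{N} \sum_{j=1}^N \sqrt{\frac Nj} \leq C_L. $$

(ii) This is Gluskin's argument \cite{Glu}, in the form used in \cite{KK}. Set $u = \sqrt{2 \log (eN/n)}$, so that $\PP(|Z| > u) \leq n / (e N u)$.
By the Khatri--\v{S}id\'ak lemma, the polar body of $T$ satisfies
$$ \gamma_n(u R T^\circ) \geq \PP(|Z| \leq u)^N \geq e^{-n/u}. $$
Thus $|u R T^\circ|^{1/n} \geq c$, and by (\ref{eq_gauss}) we may take $c = \sqrt{2 \pi e} - o(1)$ when $n, u \rightarrow \infty$.
It remains to apply Santal\'o's inequality $(|T| \, |T^\circ|)^{1/n} \leq |B^n|^{2/n} \leq 2 \pi e / n$.
\end{proof}

\begin{proof}[{\bf Proof of the lower bound in Theorem \ref{thm_order}}]
By concavity, $h(t) \leq \max \{ 1, t \}$. For bounded $n$ the uniform density on $B^n$ does the job, so assume that $n$ is large.
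Take $N = \lceil A n e^{48 h(\sqrt n)} \rceil$. Then $\log N \leq C \sqrt n$, and hence $R \leq 2 \sqrt n$.
Apply Lemma \ref{lem_smooth} with $U = V$ and $\eps = 1$, and set $K = 3 T$. All hyperplane integrals of $f$ are at most $C$ by (\ref{eq_section}), while
$|K|^{1/n} \leq C \sqrt{(1 + h(\sqrt n)) / n}$ by Lemma \ref{lem_sample}(ii).

\smallbreak It remains to check the tails. By (\ref{eq_spread}), $\EE \langle X, \theta \rangle^2 \geq \EE \langle V, \theta \rangle^2 \geq 1/16$.
With $\Phi(t) = t^2 e^{h(t)}$, inequality (\ref{eq_jensen}) bounds the integral in (\ref{eq_tails}) by
$$ \EE \Phi(4 |\langle X, \theta \rangle|) \leq \EE \Phi(24 |\langle V, \theta \rangle|) \leq 24^2 \, \EE \langle V, \theta \rangle^2 e^{24 h(|\langle V, \theta \rangle|)}. $$
This is at most a universal constant $C_0$, by Lemma \ref{lem_sample}(i) with $g = 24 h$.
\end{proof}

For the exact constant we let $\eps$ tend to zero.

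\begin{proposition} \label{prop_transfer}
Let $h$ be concave and unbounded, and let $\delta > 0$. For each large $n$, let $U^{(n)}$ be a symmetric random vector in a centrally-symmetric convex body $T_n \subseteq \RR^n$. Assume that:
\begin{enumerate}
\item[(a)] $\sup_H |\PP(U^{(n)} \in H) - \gamma_n(H)| \rightarrow 0$, where $H$ runs over all half-spaces.
\item[(b)] $\EE \langle U^{(n)}, \theta \rangle^2 \exp \big( (1 + \delta) h(|\langle U^{(n)}, \theta \rangle|) \big)$ is bounded, uniformly in $n$ and $\theta \in S^{n-1}$.
\end{enumerate}
Then $S_n(h, \beta) \geq (\sqrt{2 \pi} - o(1)) |T_n|^{-1/n}$ for any $\beta > \beta_h$.
\end{proposition}

\begin{proof} Fix $0 < \eps \leq 1$ with $(1 + \eps)(1 + 5 \eps) \leq 1 + \delta$. By (a), condition (\ref{eq_spread}) holds for large $n$.
Let $X_n$ and $f_n$ be given by Lemma \ref{lem_smooth}, and let $\theta_n \in S^{n-1}$ be an arbitrary sequence. By (a) and (b), the variables
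$\langle U^{(n)}, \theta_n \rangle$ converge to $Z$ in law and their variances tend to one. Dominated convergence in (\ref{eq_section}) shows that
$$ \sup_{s} \int_{s \theta_n + \theta_n^\perp} f_n \leq \frac{1}{2 \pi} \int_{-\infty}^\infty e^{-t^2/2} dt + o(1) = \frac{1}{\sqrt{2 \pi}} + o(1). $$
Furthermore, $\langle X_n, \theta_n \rangle$ converges in law to a centered Gaussian variable of variance $1 + \eps^2 \sum j^{-4}$, and its variance $\sigma_n^2$ tends to the same number.
Hence $\ell_n = \langle X_n, \theta_n \rangle / \sigma_n$ converges in law to $Z$, and $\sigma_n \geq 1$ for large $n$.
By (\ref{eq_jensen}), the concavity of $h$ and (b), the sequence $\EE \ell_n^2 e^{(1 + \eps) h(|\ell_n|)}$ is bounded. As $h$ is unbounded,
the variables $\ell_n^2 e^{h(|\ell_n|)}$ are uniformly integrable, so their expectations tend to $\beta_h$.

\smallbreak The sequence $\theta_n$ was arbitrary. Thus for large $n$ the density $f_n$ has $h$-tails with parameter $\beta$, and
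$S((1 + 2 \eps) T_n, f_n) \geq (\sqrt{2 \pi} - o(1)) (1 + 2 \eps)^{-1} |T_n|^{-1/n}$. Now let $\eps \rightarrow 0$.
\end{proof}

\begin{proof}[{\bf Proof of the lower bound in Theorem \ref{thm_exact}}]
Fix $\delta > 0$, and take $U^{(n)} = V$ with $N = \lceil n e^{(1 + 2 \delta) h(\sqrt n)} \rceil$. Since $N/n \rightarrow \infty$, condition (a) holds.
Since $\log N = O(\sqrt n)$, we have $R \leq (1 + o(1)) \sqrt n$. So Lemma \ref{lem_sample}(i) with $g = (1 + \delta) h$ gives (b), and Lemma \ref{lem_sample}(ii) gives
$$ |T|^{1/n} \leq (1 + o(1)) \sqrt{4 \pi e (1 + 2 \delta) h(\sqrt n) / n}. $$
Apply Proposition \ref{prop_transfer} and let $\delta \rightarrow 0$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor_moments}}]
Take $h(t) = (q-2) \log(1+t)$. The moment condition implies (\ref{eq_tails}) with some parameter, and the upper bound in (\ref{eq_exact}) was proved for every parameter.
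In the proof of Proposition \ref{prop_transfer} we have $|\ell_n|^q \leq \ell_n^2 e^{h(|\ell_n|)}$, so uniform integrability gives $\EE |\ell_n|^q \rightarrow \EE |Z|^q$.
Hence the densities $f_n$ satisfy the moment condition for large $n$.
\end{proof}

\section{Beyond the exponent one half} \label{sec_half}

When $\alpha > 1/2$, random points are outperformed by a union of randomly placed discrete cubes.

\begin{proof}[{\bf Proof of Theorem \ref{thm_half}}]
Since $\alpha > 1/2$, we have $e^{-\alpha s^2} = o(\PP(Z > s))$ as $s \rightarrow \infty$. Fix $s \geq 2$ such that
$$ \Delta := - \log \left[ (1 + e^{-\alpha s^2}) \, \PP(Z \leq s) \right] \in (0,1). $$
Fix also $0 < \delta < 1$. In this proof, constants may depend on $a, \alpha, s$ and $\delta$. Set
$$ d = \left\lceil \frac{2 (1 + 2 \delta) h(\sqrt n)}{s^2} \right\rceil, \qquad p = \frac{d s^2}{2}, \qquad
M = \left\lceil n^3 e^p \, 2^{-d} (1 + e^{-\alpha s^2})^d \right\rceil. $$
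Then $\log n = o(d)$, $d = o(n)$ and $n^3 \leq M \leq e^{C d}$. Let $\Gamma_1, \ldots, \Gamma_M$ be independent $n \times d$ standard Gaussian matrices.
Given these matrices, let
$$ U = \Gamma_J \sigma / \sqrt d, $$
where $J \in \{1, \ldots, M\}$ and $\sigma \in \{-1,1\}^d$ are independent and uniformly distributed. Let $T$ be the convex hull of the values of $U$.

\smallbreak We claim that conditions (a) and (b) of Proposition \ref{prop_transfer} hold with probability tending to one.
For each fixed $\sigma$ the vectors $\Gamma_j \sigma / \sqrt d$ form a standard Gaussian sample, so (a) follows by averaging (\ref{eq_vc}) over $\sigma$.
By union bounds, with probability tending to one all of the $\Gamma_j$ have norm at most $R := \sqrt n + C \sqrt d$, and any
$n$ of them, placed side by side, form a matrix of norm at most $C \sqrt{n d}$. Consequently, for any $\theta \in S^{n-1}$ all but at most $n$ indices $j$ satisfy $|\Gamma_j^* \theta| \leq C \sqrt d$.

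\smallbreak Put $t = |\langle U, \theta \rangle|$. Conditionally on such an index, $\langle U, \theta \rangle$ is a Rademacher sum of bounded variance, so these indices make a bounded contribution to (b).
For the other indices we use that $t \leq R$, and that for large $n$,
$$ (1 + \delta) h(t) \leq p \, (t/R)^\alpha \leq p \, (1 - \alpha + \alpha t / R). $$
The function $x \mapsto \log \cosh \sqrt x$ is concave and increasing, and $|\Gamma_j^* \theta| \leq R$. Therefore,
$$ \EE \big[ e^{(1 + \delta) h(t)} \, \big| \, J = j \big] \leq 2 e^{(1 - \alpha) p} \cosh^d (\alpha p / d) = 2 e^p \, 2^{-d} (1 + e^{-\alpha s^2})^d \leq 2 M / n^3. $$
These indices thus contribute at most $(n/M) \cdot R^2 \cdot 2M / n^3 \leq C$, and (b) is proved.

\smallbreak We turn to the volume. Let $g_1, \ldots, g_M$ be independent standard Gaussian vectors in $\RR^d$. Since $\EE e^{s|Z|} = 2 e^{s^2/2} \PP(Z \leq s)$,
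$$ \EE \max_j \| g_j \|_1 \leq \frac{\log M + d \log \EE e^{s |Z|}}{s} = d s \left( 1 - \frac{\Delta}{s^2} + o(1) \right). $$
Conditioning on $G$, we see that $\EE w(T) = \EE |G| \cdot \EE \max_j \| g_j \|_1 / \sqrt d$. By Markov's inequality we may choose the matrices so that (a) and (b) hold and
$w(T) \leq (1 + \delta) \EE w(T)$. Urysohn's inequality now gives
$$ |T|^{1/n} \leq |B^n|^{1/n} \frac{w(T)}{\EE |G|} \leq (1 + \delta) \left( 1 - \frac{\Delta}{s^2} + o(1) \right) \sqrt{\frac{4 \pi e p}{n}}. $$
We apply Proposition \ref{prop_transfer} and let $\delta \rightarrow 0$. The lower limit in question is at least $(1 - \Delta / s^2)^{-1} > 1$.
\end{proof}

\section{Measures with lighter tails} \label{sec_sub}

For subgaussian measures we verify the hypothesis of Lemma \ref{lem_proj} with the nearest-point map.
The square root of the logarithm has the same nature as in the optimal mean width and entropy estimates of Paouris and Pathak \cite{PP}, see also Bizeul \cite{Biz}.
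The proof below does not use their results.

\begin{proposition} \label{prop_sub}
Let $b \geq 2$, and let $X$ be a symmetric, isotropic, $b$-subgaussian random vector in a centrally-symmetric convex body $K \subseteq \RR^n$. Then
$|K|^{1/n} \geq c / (b \sqrt{\log b})$.
\end{proposition}

\begin{proof} Let $q$ be the smallest even integer with $e^q \geq 64 b^2$, and set
$$ \rho = \frac{1}{24 e \sqrt q}, \qquad t_0 = \frac{\rho}{100 b}, \qquad \lambda = \frac{t_0}{2}. $$
Let $\Pi$ be the nearest-point map onto $K / \lambda$. It is the gradient of a convex function and it is $1$-Lipschitz, so its Jacobian matrix is symmetric
and $0 \leq \nabla \Pi \leq \mathrm{Id}$ almost everywhere. Set $J = \EE \nabla \Pi(G)$. We will show that
\begin{equation} \EE \langle \Pi(G), G \rangle = \tr J \geq n/8. \label{eq_trace} \end{equation}
The assumptions pass to orthogonal projections, and $|\Pi(y)| \leq |y|$. Hence Lemma \ref{lem_proj}(i), with $z = 8 \Pi$ in each subspace and $D = 64$, then completes the proof.

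\smallbreak Suppose that (\ref{eq_trace}) fails. Let $M(y) = \EE \nabla \Pi(y + \sqrt{1 - \rho^2} \, G)$. This is the Hessian of a smooth function, and $\EE M(\rho G) = J$.
For a unit vector $\theta$, the symmetry of third derivatives, Gaussian integration by parts and Bessel's inequality give
\begin{equation} \| \partial_\theta M \|_{HS}^2 = \sum_i |(\partial_i M) \theta|^2 \leq \frac{1}{1 - \rho^2} \leq 2. \label{eq_bessel} \end{equation}
Let $G'$ be an independent copy of $G$. We use the Maurey--Pisier inequality \cite[Theorem 2.2]{Pis2}, which states that
$\EE \Phi(u(G) - \EE u(G)) \leq \EE \Phi(\frac{\pi}{2} \partial_{G'} u(G))$ for convex $\Phi$ and vector-valued Lipschitz $u$. We also use the non-commutative
Khintchine inequality $\EE \tr (\sum G'_i A_i)^q \leq q^{q/2} \tr (\sum A_i^2)^{q/2}$ for symmetric matrices $A_i$, see \cite{Buc}. Together with (\ref{eq_bessel}) they yield
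$$ \EE \tr \big( M(\rho G) - J \big)^q \leq n (3 \rho \sqrt q)^q = n (8e)^{-q}. $$
Thus the expected number of eigenvalues of $M(\rho G) - J$ exceeding $1/8$ is at most $n e^{-q}$.

\smallbreak For $0 \leq t \leq t_0$ set $Y = \rho G + t X$, and let $E_Y$ be spanned by the eigenvectors of $M(Y) - J$ with eigenvalues greater than $1/4$.
By (\ref{eq_bessel}) we have $\| M(Y) - M(\rho G) \|_{HS}^2 \leq 2 t^2 |X|^2$, so Weyl's inequalities give
$$ \EE \dim E_Y \leq n (e^{-q} + 128 t^2). $$
For any fixed subspace $E$,
$$ \EE e^{|P_E X|^2 / (4 b^2)} = \EE e^{\langle X, P_E G \rangle / (\sqrt 2 b)} \leq \EE e^{|P_E G|^2 / 4} \leq e^{\dim E}. $$
The mutual information of $X$ and $Y$ is at most $t^2 n / (2 \rho^2)$. Applying the Gibbs variational principle to the law of $X$ given $Y$, we obtain
$$ \EE |P_{E_Y} X|^2 \leq 4 b^2 n \left( e^{-q} + 128 t^2 + \frac{t^2}{2 \rho^2} \right) \leq \frac n8. $$
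Since $M(Y) \leq J + \frac14 \mathrm{Id} + P_{E_Y}$, it follows that $\EE \langle M(Y) X, X \rangle \leq n/2$.

\smallbreak Now set $v(y) = y - \Pi(y)$ and $\phi(t) = \EE \langle X, v(G + t X) \rangle$. Then $\phi(0) = 0$ and
$\phi'(t) = n - \EE \langle M(Y) X, X \rangle \geq n/2$, so that $\phi(t_0) \geq t_0 n / 2$. However, $X / \lambda \in K / \lambda$, and therefore
$$ \langle X / \lambda, v(y) \rangle \leq \langle \Pi(y), v(y) \rangle \leq |y|^2 / 4 \qquad \qquad (y \in \RR^n). $$
Hence $\phi(t_0) \leq \lambda (1 + t_0^2) n / 4 \leq t_0 n / 4$, a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm_sub}}]
The upper bound follows from Proposition \ref{prop_sub}, Lemma \ref{lem_cov} and the bound $S_n \leq C \sqrt n$.
For the lower bound, let $2 \leq s \leq n$ be an integer, let $m = \lceil A n / s \rceil$ and $N = m s$, and take $v_1, \ldots, v_N$ and $T$ as in Section \ref{sec_examples}.
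Split the indices into $m$ blocks of size $s$. Independently in each block, choose a uniformly distributed index $i_k$ and a random sign $\sigma_k$. Set
$$ U = \frac{1}{\sqrt m} \sum_{k=1}^m \sigma_k v_{i_k} \in \sqrt m \, T. $$
Then $U$ has the same covariance as $V$, which is at least $\mathrm{Id} / 16$. Given $\xi \in \RR^n$, write $u_i = \langle v_i, \xi \rangle / \sqrt m$.
If $1/4 \leq |\xi| \leq 1$, then by (\ref{eq_spread}) at least $N/4$ indices satisfy $1 / (8 \sqrt m) \leq |u_i| \leq 1$, and so
$$ |\hat U(\xi)| \leq \exp \Big( - \frac1s \sum_{i=1}^N (1 - |\cos u_i|) \Big) \leq e^{-c}. $$
Considering separately $|u| \leq \frac12 \log s$ and $|u| > \frac12 \log s$, we see that $1 + (\cosh u - 1)/s \leq \exp(2 u^2 / \log s)$.
By (\ref{eq_top}), $\sum u_i^2 \leq C s |\xi|^2$. Hence for all $\xi$,
$$ \EE e^{\langle U, \xi \rangle} \leq \prod_{i=1}^N \Big( 1 + \frac{\cosh u_i - 1}{s} \Big) \leq \exp \Big( \frac{C s |\xi|^2}{\log s} \Big). $$
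Lemma \ref{lem_smooth} with $\eps = 1$ thus produces a $C \sqrt{s / \log s}$-subgaussian density $f$ on $K = 3 \sqrt m \, T$, all of whose hyperplane integrals are at most $C$.
By Lemma \ref{lem_sample}(ii), $|K|^{1/n} \leq C / \sqrt s$, so $S(K,f) \geq c \sqrt s$. It remains to choose $s = \min \{ n, \lfloor c b^2 \log b \rfloor \}$, increasing $C_0$ if necessary.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor_psi}}]
Constants here depend on $\alpha, \beta$ and $a$. Since $\int |\ell| d \mu \leq (\int \ell^2 d \mu)^{1/2}$, the density $f$ has $h$-tails with $h(t) = a t^\alpha / 2$ and some parameter $C$.
For $\alpha \leq 1$ we apply Theorem \ref{thm_order}. For $\alpha > 1$, by Lemma \ref{lem_cov} it suffices to bound $|K|$ from below when the vector $X$ with density $f$ is isotropic.
Let $\tilde X = X 1_{\{ |X| \leq L \sqrt n \}}$. The fourth moments of $\langle X, \theta \rangle$ are bounded for $\theta \in S^{n-1}$, so by the Cauchy--Schwarz inequality
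the covariance of $\tilde X$ is at least $\mathrm{Id}/2$ for a suitable constant $L$. Moreover,
$\langle \tilde X, \theta \rangle^2 \leq (L \sqrt n)^{2 - \alpha} |\langle X, \theta \rangle|^\alpha$, so $\tilde X$ is $C n^{(2 - \alpha)/4}$-subgaussian.
The corollary follows by applying Proposition \ref{prop_sub} to the isotropic image of $\tilde X$.
\end{proof}

\end{document}
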